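\documentclass[a4paper,reqno,oneside]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bN}{\overline{N}}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}

\LARGE The game chromatic number of sparse and dense random graphs
\vspace{8mm}

\small
\begin{minipage}{0.9\linewidth}
\textsc{Abstract.}
In the coloring game, two players alternately extend a proper partial $k$-coloring of a graph $G$ by one vertex, and the first player wins if the coloring gets completed. The least $k$ for which he can force this is the \textit{game chromatic number} $\chi_g(G)$.

Bohman, Frieze and Sudakov [Random Structures and Algorithms 2008] conjectured that with high probability $\chi_g(G_{n,p})=(1+o(1))\,n/\log_b np$, where $b=1/(1-p)$, whenever $np\to\infty$ and $p$ is bounded away from one. Keusch and Steger [Electronic Journal of Combinatorics 2014] confirmed this for $p\ge n^{-o(1)}$. We prove the conjecture in full, with relative error $O(\log\log np/\log np)$. Our bounds also hold when $np$ is a large constant.
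\end{minipage}

\vspace{5mm}
\end{center}

\section{Introduction}\label{sec:intro}

The coloring game is played by Maker and Breaker on a graph $G$ with a palette of $k$ colors. Beginning with Maker, the players alternately pick an uncolored vertex and give it a color that none of its neighbors carries. Breaker wins as soon as an uncolored vertex sees all $k$ colors in its neighborhood, and Maker wins if the whole graph gets colored. The \emph{game chromatic number} $\chi_g(G)$ is the least $k$ for which Maker can force a win. It lies between the chromatic number $\chi(G)$ and $\Delta(G)+1$, where $\Delta(G)$ is the maximum degree.

We are interested in this parameter for the binomial random graph $G_{n,p}=(V,E)$. We fix a constant $\eta>0$, consider edge probabilities $p=p(n)\le 1-\eta$, and write
\[d:=np \qquad\text{and}\qquad b:=\frac1{1-p}.\]
Logarithms without a base are natural, and ``with high probability'' refers to $n\to\infty$. By the theorems of Bollob\'as and {\L}uczak \cite{bollo,lucz}, with high probability $\chi(G_{n,p})=(1+o(1))\frac{n}{2\log_b d}$ if $d\to\infty$. The first bounds for the game chromatic number are due to Bohman, Frieze and Sudakov.

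\begin{thm}[Theorem 1.1 in \cite{bfs}]\label{thm:bfs}\hfill
\begin{itemize}
\item[(a)] There is a constant $K$ such that for $\varepsilon>0$ and $d\ge(\log n)^{K\varepsilon^{-3}}$, with high probability $\chi_g(G_{n,p})\ge(1-\varepsilon)\,n/\log_b d$.
\item[(b)] For constant $\alpha>2$ and $d\ge(\log n)^{K}$, where $K=\max\{\frac{2\alpha}{\alpha-1},\frac{\alpha}{\alpha-2}\}$, with high probability $\chi_g(G_{n,p})\le\alpha\, n/\log_b d$.
\end{itemize}
\end{thm}

They conjectured that with high probability $\chi_g(G_{n,p})=(1+o(1))\,n/\log_b d$ whenever $d\to\infty$. For $d$ between a large constant and $n^{1/4}$, Frieze, Haber and Lavrov \cite{fhl} gave a lower bound of $(\frac47-\varepsilon)\,d/\log d$ and an upper bound of $O(d/\log d)$. Keusch and Steger \cite{ks} established the conjectured upper bound, and with it the conjecture, for $p\ge n^{-o(1)}$, and raised the question of smaller $p$. To our knowledge a gap of a factor at least two has remained for all $p\le n^{-\varepsilon}$, and the conjectured lower bound was known only when $d$ exceeds every power of $\log n$.

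We prove both halves of the conjecture in the entire range, with explicit error terms.

\begin{thm}\label{thm:upper}
There is a constant $d_0=d_0(\eta)$ such that for $d_0/n\le p\le1-\eta$, with high probability
\[\chi_g(G_{n,p})\le\left\lceil\frac{n}{\log_b d-12\log_b\log d}\right\rceil.\]
\end{thm}

\begin{thm}\label{thm:lower}
There are constants $d_0=d_0(\eta)$ and $c=c(\eta)$ such that for $d_0/n\le p\le1-\eta$, with high probability
\[\chi_g(G_{n,p})\ge\frac{n}{\log_b d+c\log_b\log d}.\]
\end{thm}

\begin{cor}\label{cor:main}
Let $p\le1-\eta$ and $np\to\infty$. Then with high probability,
\[\chi_g(G_{n,p})=\left(1+O\left(\frac{\log\log np}{\log np}\right)\right)\frac{n}{\log_b np}=(2+o(1))\,\chi(G_{n,p}).\]
\end{cor}

The error term sharpens the result of \cite{ks} even for constant $p$. Moreover, our strategy for Maker prescribes only which vertex he colors. Theorem~\ref{thm:upper} therefore remains true if Breaker is allowed to pick the (legal) color for each of Maker's vertices.

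Section~\ref{sec:outline} presents Maker's strategy and reduces its analysis to three lemmas. In Section~\ref{sec:proofs} we prove these lemmas and the two theorems.

\section{Outline of Proof Strategy}\label{sec:outline}

From now on $d\ge d_0$, where $d_0$ is sufficiently large in terms of $\eta$; we use this in estimates without further comment. Put $L:=\log d$ and $\lambda:=\log b$. Then
\begin{equation}\label{eq:basic}
p\le\lambda\le p/\eta\qquad\text{and}\qquad L/p\ge\log n .
\end{equation}
For Theorem~\ref{thm:upper} we use the parameters
\[
k:=\left\lceil\frac{\lambda n}{L-12\log L}\right\rceil,\qquad
q:=\frac{L^{11}}{d},\qquad
s:=\left\lceil\frac{n}{L^5}\right\rceil,\qquad
m:=\left\lceil\frac{n}{d^9}\right\rceil .
\]
Here $k$ is the number of colors in the theorem. We have $k+1\le d$, $q\le1$ and $m\le s\le2n/L^5$.

A \emph{partial coloring} is a tuple $\calC=(C_1,\dots,C_k)$ of pairwise disjoint subsets of $V$. We do not ask that it be proper, so this notion does not depend on the graph. There are at most $(k+1)^n\le e^{nL}$ partial colorings. For every vertex $v$, colored or not, let
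\[A(v,\calC):=\{i\in\{1,\dots,k\}: N(v)\cap C_i=\emptyset\}\]
be the set of colors \emph{available} at $v$.

As in \cite{bfs}, Maker wants to color endangered vertices first. As in \cite{ks}, we split the game into phases and exploit that a move harms a neighbor only if the color used is available there. In \cite{ks} Maker spends most of his moves on balancing the color classes. We instead give little weight to colors with a small class, since such colors are available at many vertices and Breaker can destroy them quickly. Define
\[w_i(\calC):=\min\{1,\,q\,b^{|C_i|}\},\]
and for a partial coloring $\calC'$ that extends $\calC$ define the \emph{score} of a vertex $v$ by
\[\sigma_{\calC}(v,\calC'):=\sum_{i\in A(v,\calC')}w_i(\calC).\]
One should think of $\calC$ as the position at the start of a phase and of $\calC'$ as the current position. The score is a lower bound on the number of available colors. For fixed $\calC$ it never increases during play, and it drops by at most one when a neighbor of $v$ is colored. Our first lemma, a weighted variant of an estimate from \cite{bfs}, says that low scores are rare.

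\begin{lem}\label{l:score}
With high probability the following holds. Whenever $\calC'$ extends a partial coloring $\calC$ by at most $n/L^2$ vertices, fewer than $s/4$ vertices $v$ are uncolored in $\calC'$ and satisfy $\sigma_\calC(v,\calC')\le L^9/2$.
\end{lem}

This is not enough, as Breaker might lower the scores in a small set faster than Maker can color it. The next definition captures this danger. An \emph{attack} on $\calC$ is a triple $(S,U,\varphi)$, where $S\neq\emptyset$ and $U$ are sets of vertices uncolored in $\calC$, not necessarily disjoint, and $\varphi:U\to\{1,\dots,k\}$ is a map, such that $|U|\le200|S|$ and
\begin{equation}\label{eq:attack}
\sum_{i\in A(v,\calC)\cap\varphi(N(v)\cap U)}w_i(\calC)\;\ge\;L^7\qquad\text{for all }v\in S.
\end{equation}
We call $|S|$ the \emph{size} and $S\cup U$ the \emph{support} of the attack. A union bound over all partial colorings is too expensive to exclude small attacks. However, disjoint small attacks combine to a large one, and that can be excluded. It follows that a few vertices meet all small attacks, and Maker can color these vertices in advance. This is the main new idea of the proof.

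\begin{lem}\label{l:cover}
With high probability, for every partial coloring $\calC$ there is a set $X(\calC)$ of at most $201s$ vertices which meets the support of every attack on $\calC$ of size at most $s$. For the empty coloring we can take $X(\calC)=\emptyset$.
\end{lem}

A greedy strategy that proceeds one vertex at a time would cost us a factor $\log n$ in the analysis, which is too much when $d$ is small. We therefore let Maker work in batches of order $m$, which reduces this factor to $\log(n/m)=O(L)$. Suppose that it is Maker's turn and that he selects a non-empty set $T$ of uncolored vertices, his \emph{targets}. The ensuing \emph{round} ends with the first move of Breaker after which all of $T$ is colored, or when the whole graph is colored. The following deterministic lemma shows that a single round does little harm to any vertex.

\begin{lem}\label{l:round}
Let $G$ be a graph. Suppose that $m=1$ or that every set $Z$ of at most $200m$ vertices spans at most $\frac76|Z|$ edges. Consider a position in which Maker is to move and every uncolored vertex has more than $200$ available colors. Then for every non-empty set of at most $3m$ targets Maker can play a round such that
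\begin{itemize}
\item[$(i)$] the round has at most $100m$ moves, and
\item[$(ii)$] at all times, every uncolored vertex has at most $200$ neighbors that were colored in this round.
\end{itemize}
In particular, Maker does not lose during the round.
\end{lem}

We can now state Maker's strategy. Let $R$ be the largest power of two with $Rm\le s$, so that
\begin{equation}\label{eq:R}
s/2<Rm\le s\qquad\text{and}\qquad\log_2R\le\log_2(d^9)\le13L .
\end{equation}
Maker plays one round after another using Lemma~\ref{l:round}, and he groups the rounds into \emph{phases} of $403R$ rounds each. Let $\calC^j$ be the position at the start of phase $j$, let $X_j:=X(\calC^j)$, and let $\sigma_j(v)$ be the current score of $v$ with respect to the weights $w_i(\calC^j)$. At the start of each round of phase $j$, Maker takes as his targets the union of the following sets:
\begin{itemize}
\item $m$ uncolored vertices of $X_j$;
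\item the $m$ uncolored vertices with the smallest values of $\sigma_j$;
\item if $j>1$, the $m$ uncolored vertices with the smallest values of $\sigma_{j-1}$.
\end{itemize}
Ties are broken arbitrarily, and if there are fewer than $m$ candidates for one of the sets he takes all of them. In this way the score $\sigma_j$ is prepared during phase $j$ and protects Maker during phase $j+1$. The proof of this fact runs backwards from a supposed failure through time intervals of geometrically growing length, a scheme that comes from \cite{bfs}.

\begin{lem}\label{l:invariant}
Assume that the conclusions of Lemmas~\ref{l:score} and~\ref{l:cover} hold, and that Maker has played rounds $1,\dots,r$ according to this strategy, each with properties $(i)$ and $(ii)$ of Lemma~\ref{l:round}. Suppose that round $r$ belongs to phase $j+1$ for some $j\ge1$, or that it belongs to phase $1$ and $j=1$. Then after round $r$ every uncolored vertex $v$ satisfies $\sigma_j(v)\ge L^9/4$.
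\end{lem}

\begin{proof}
All scores in this proof refer to $\sigma_j$. Suppose that after round $r$ an uncolored vertex $v_0$ has score less than $L^9/4$. Let $h:=\min\{r,R\}$ and let $J$ consist of the rounds $r-h+1,\dots,r$. They all belong to phase $j$ or $j+1$. Moreover, $X_j$ is completely colored when $J$ starts. Indeed, $X_1=\emptyset$, and for $j>1$ the first $402R$ rounds of phase $j$ precede $J$, while $402Rm\ge201s\ge|X_j|$.

Let $J'$ be a non-empty final segment of $J$. Call a vertex \emph{damaged in $J'$} if it is uncolored when $J'$ starts and its score drops by at least $L^7$ during $J'$. We claim that
\begin{equation}\label{eq:damaged}
\text{fewer than $m|J'|/2$ vertices are damaged in $J'$.}
\end{equation}
Otherwise let $S$ be a set of $\lceil m|J'|/2\rceil\le s$ such vertices. Let $U$ be the set of vertices colored by either player during $J'$, and let $\varphi$ record their colors. Then $|U|\le100m|J'|\le200|S|$. Every color that a vertex $v\in S$ loses during $J'$ lies in $A(v,\calC^j)\cap\varphi(N(v)\cap U)$. Hence $(S,U,\varphi)$ is an attack on $\calC^j$ of size at most $s$. Its support is uncolored when $J'$ starts and so avoids $X_j$. This contradicts the choice of $X_j$ and proves \eqref{eq:damaged}.

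For $\rho\in J$ let $T_\rho$ be the set of targets of round $\rho$ that were selected for having the smallest values of $\sigma_j$. As $v_0$ stays uncolored, it lies in no $T_\rho$, and therefore $|T_\rho|=m$. The sets $T_\rho$ are pairwise disjoint. For $0\le t\le\log_2R$ let $J_t$ consist of the last $\min\{2^t,h\}$ rounds of $J$, and put
\[y_t:=L^9/4+200+tL^7 .\]
We show by induction on $t$ that
\begin{equation}\label{eq:doubling}
\text{for all $\rho\in J_t$, every vertex of $T_\rho$ has score at most $y_t$ when round $\rho$ starts.}
\end{equation}
By property $(ii)$, the score of $v_0$ is at most $y_0$ when round $r$ starts. Since $v_0\notin T_r$, this gives the case $t=0$. Now assume \eqref{eq:doubling} for some $t<\log_2R$. The union of the sets $T_\rho$ with $\rho\in J_t$ has $m|J_t|\ge m|J_{t+1}|/2$ elements, so by \eqref{eq:damaged} it contains a vertex $v$ that is not damaged in $J_{t+1}$. The score of $v$ after round $r$ is at most $y_t$, and hence it is at most $y_{t+1}$ throughout $J_{t+1}$. For $\rho\in J_{t+1}\setminus J_t$ the vertex $v$ is still uncolored after round $\rho$, so it was a candidate for $T_\rho$ that was not selected. This proves \eqref{eq:doubling} for $t+1$.

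Finally let $t=\log_2R$, so that $J_t=J$. By \eqref{eq:damaged}, more than $mh/2$ of the $mh$ vertices in $\bigcup_{\rho\in J}T_\rho$ are not damaged in $J$. When $J$ starts they are uncolored, and by \eqref{eq:doubling} and \eqref{eq:R} their scores are at most
\[L^9/4+200+(13L+1)L^7\le L^9/2 .\]
If $h<R$, then $J$ starts with the empty coloring, in which every score equals $qk\ge L^{10}$, a contradiction. If $h=R$, then we have found more than $s/4$ uncolored vertices of score at most $L^9/2$. Two phases have at most $806R\cdot100m\le n/L^2$ moves, so this contradicts Lemma~\ref{l:score}.
\end{proof}

For Theorem~\ref{thm:lower} we refine Breaker's strategy from \cite{bfs}. Breaker always tries to repeat the color that Maker has just used. Once a color class is close to size $\log_bd$, its non-neighborhood contains only few disjoint large independent sets, and Breaker destroys them. In \cite{bfs} these sets have size $\Theta(\log_b d)$ and are removed one after another. We go down to size $\Theta(\log_b\log d)$ and let Breaker shrink their union at a geometric rate. Together with union bounds that cost powers of $\log d$ in place of powers of $\log n$, this yields both the error term and the full range of $d$.

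\section{Proofs}\label{sec:proofs}

\subsection{Properties of random graphs}\label{sec:prop}

We write $e(Z)$ for the number of edges inside a set $Z$ and $e(Y,Z)$ for the number of edges between disjoint sets $Y$ and $Z$. Since scores are weighted sums, we need the Chernoff bounds in the following form.

\begin{thm}[see e.g.\ \cite{mcd}]\label{thm:chernoff}
Let $\xi$ be a sum of independent random variables with values in $[0,1]$, and let $\mu=\Ex[\xi]$. Then
\begin{itemize}
\item[$(i)$] $\Pr[\xi\le\mu/2]\le e^{-\mu/8}$, and
\item[$(ii)$] $\Pr[\xi\ge t]\le(e\mu/t)^t$ for all $t>0$; in particular $\Pr[\xi\ge t]\le2^{-t}$ if $t\ge2e\mu$.
\end{itemize}
\end{thm}

We begin with two routine bounds on the density of small sets.

\begin{lem}\label{l:density}
With high probability, every non-empty set $Z\subseteq V$ satisfies the following.
\begin{itemize}
\item[$(i)$] If $|Z|\le n/d^8$, then $e(Z)<\frac76|Z|$.
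\item[$(ii)$] If $|Z|\le402n/L^5$, then $e(Z)<\frac{d}{402L^4}|Z|$.
\end{itemize}
\end{lem}

\begin{proof}
Let $t\ge1$ and $x:=t/n$. By Theorem~\ref{thm:chernoff}, the probability that some set of size $t$ spans at least $\theta t$ edges is at most
\[\binom nt\left(\frac{ept}{2\theta}\right)^{\theta t}\le g(x)^t,\qquad\text{where}\quad g(x):=\frac ex\left(\frac{edx}{2\theta}\right)^{\theta}.\]
In case $(i)$ we have $\theta=7/6$ and $d\le x^{-1/8}$, which gives $g(x)\le4x^{1/48}$. In case $(ii)$ we have $\theta=d/(402L^4)\ge12$ and $x\le402/L^5$. Thus $x$ is small and
\[\frac{edx}{2\theta}=201eL^4x\le201e\cdot402^{4/5}x^{1/5}\le x^{1/6},\]
so that again $g(x)\le ex\le4x^{1/48}$. In both cases $g(x)\le1/2$ on the whole range of $t$, and $g(x)\le4n^{-1/96}$ for $t\le\sqrt n$. Hence the sum of $g(t/n)^t$ over the range is $o(1)$.
\end{proof}

Next we show that low scores are rare.

\begin{proof}[Proof of Lemma~\ref{l:score}]
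Fix $\calC$ and $\calC'$, and let $\delta_i:=|C_i'|-|C_i|$. Let $I$ be the set of colors with $qb^{|C_i|}\le1$. Each color outside $I$ has a class of size more than $(L-11\log L)/\lambda$ in $\calC$, so
\[|I|\;\ge\;\frac{\lambda n}{L-12\log L}-\frac{\lambda n}{L-11\log L}\;\ge\;\frac{2\lambda n}{L^2}.\]
Let $v$ be uncolored in $\calC'$. Color $i$ is available at $v$ with probability $b^{-|C_i'|}$, independently for different $i$. Using $b^{-\delta_i}\ge1-\lambda\delta_i$ we get
\[\Ex[\sigma_\calC(v,\calC')]\;\ge\;q\sum_{i\in I}b^{-\delta_i}\;\ge\;q\left(|I|-\frac{\lambda n}{L^2}\right)\;\ge\;\frac{q\lambda n}{L^2}\;\ge\;L^9 .\]
So the score of $v$ is at most $L^9/2$ with probability at most $e^{-L^9/8}$. The scores of different uncolored vertices depend on disjoint sets of vertex pairs and are independent. A union bound over $\calC$, $\calC'$ and a set of $\lceil s/4\rceil$ uncolored vertices shows that the failure probability is at most
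\[e^{2nL}\,2^n\,e^{-L^9s/32}\le e^{2nL+n-nL^4/32}=o(1).\qedhere\]
\end{proof}

\subsection{Proof of Lemma~\ref{l:cover}}\label{sec:cover}

We first rule out attacks whose size is about $s$.

\begin{lem}\label{l:large}
With high probability, no partial coloring admits an attack of size between $s$ and $2s$.
\end{lem}

\begin{proof}
Fix a partial coloring $\calC$, sets $S,U$ of uncolored vertices with $s\le|S|\le2s$ and $|U|\le400s$, and a map $\varphi:U\to\{1,\dots,k\}$. There are at most $e^{nL}\cdot2^n\cdot e^{nL}$ such choices. We expose the graph in two steps.

First we expose the edges inside $S\cup U$. The expected number of edges with one end in $S$ and the other in $U$ is at most $800ps^2\le1600sd/L^5$. Let $t:=10^4sd/L^5$. By Theorem~\ref{thm:chernoff} there are at most $t$ such edges, except with probability $2^{-t}\le2^{-nL^2}$. Condition on an outcome with at most $t$ such edges. It determines the set
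\[F:=\{(v,i): v\in S,\ i\in\varphi(N(v)\cap U)\},\]
and $|F|\le2t$ because each edge accounts for at most two pairs.

Then we expose the edges between $S$ and the colored vertices, none of which has been looked at so far. The events $\{i\in A(v,\calC)\}$ for $(v,i)\in F$ depend on disjoint sets of vertex pairs. Thus
\[\xi:=\sum_{(v,i)\in F}w_i(\calC)\cdot\mathbf 1[i\in A(v,\calC)]\]
is a sum of independent variables in $[0,1]$, each with mean $w_i(\calC)b^{-|C_i|}\le q$. Hence $\Ex[\xi]\le2tq=2\cdot10^4L^6s$. If $(S,U,\varphi)$ is an attack, then $\xi\ge L^7s$ by \eqref{eq:attack}, and this has probability at most $2^{-L^7s}\le2^{-nL^2}$.

Altogether the failure probability is at most $e^{2nL}\,2^n\cdot2\cdot2^{-nL^2}=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cover}]
Assume the conclusions of Lemmas~\ref{l:density} and~\ref{l:large}. Given $\calC$, take a maximal family of attacks on $\calC$ that have size at most $s$ and pairwise disjoint supports, and let $X(\calC)$ be the union of their supports. By maximality, $X(\calC)$ meets the support of every attack of size at most $s$.

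A union of attacks with disjoint supports is again an attack: the maps $\varphi$ are compatible, the inequalities $|U|\le200|S|$ add up, and the sums in \eqref{eq:attack} can only grow. If the sizes in our family added up to $s$ or more, then by merging its members one by one we would reach an attack of size between $s$ and $2s$. So they add up to less than $s$, and $|X(\calC)|\le201s$.

Now let $\calC$ be the empty coloring, for which all weights equal $q$. In an attack of size at most $s$, every $v\in S$ would have at least $L^7/q=d/L^4$ neighbors in $U$. The support $Z$ would then satisfy $|Z|\le201|S|\le402n/L^5$ and
\[e(Z)\ge\frac{d}{2L^4}|S|\ge\frac{d}{402L^4}|Z|,\]
contrary to Lemma~\ref{l:density}$(ii)$. So there is no such attack, and $X(\calC)=\emptyset$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:round}}\label{sec:round}

Maker will use the activation strategy, which originates in the work of Faigle, Kern, Kierstead and Trotter on forests \cite{fkkt}; see also \cite{kier}. Frieze, Haber and Lavrov \cite{fhl} apply the forest strategy to the final moves on a random graph, by splitting the uncolored part into a forest and a graph of small degree. In our setting the relevant vertices are not known in advance, so Maker has to build a similar decomposition while he plays. For this we use a closure operation of the kind familiar from the work of Shelah and Spencer \cite{ss}. Static decompositions of the type we need are studied in \cite{flsy}.

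If $m=1$, Maker simply colors the targets one after another, and the round has at most six moves. So assume that the density condition holds, and let $T$ be the set of targets. We call a vertex \emph{fresh} if it has been colored in the present round. We only specify which vertices Maker colors. As long as $(ii)$ holds, every uncolored vertex has an available color, so his moves are legal.

\medskip\noindent\textbf{The active set.}
Let $f(Z):=4|Z|-3e(Z)$. Adding a vertex to $Z$ increases $f$ by at most $4$, and by assumption
\begin{equation}\label{eq:f}
f(Z)\ge|Z|/2\qquad\text{if }|Z|\le200m .
\end{equation}
For $|Y|\le200m$ let $\cl(Y)$ be a set that minimizes $f$ among all supersets of $Y$ with at most $200m$ vertices. Then $f(\cl(Y))\le f(Y)$, and $Z=\cl(Y)$ satisfies
\begin{equation}\label{eq:closed}
3\big(e(D)+e(D,Z)\big)\le4|D|\qquad\text{for all $D$ disjoint from $Z$ with $|Z\cup D|\le200m$.}
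\end{equation}
By \eqref{eq:f}, the set $Z=\emptyset$ satisfies \eqref{eq:closed} as well.

Let $H$ denote the current set of all vertices, colored or not, with at least $160$ fresh neighbors. Maker maintains a set $Z$, which is empty initially. Immediately before each of his moves he performs an \emph{update}, replacing $Z$ by $\cl(Z\cup T\cup H)$. He then colors a vertex of $Z$ by a rule given below. Note that $T\subseteq Z$ contains an uncolored vertex at this point, as the round has not ended.

We claim that if an update takes place after $t$ moves of the round, then it is well defined, $t\le96m$, and $|Z|\le48m$ afterwards. By induction we may assume that $t\le98m$ and that $|Z|\le48m$ before the update. If $t=0$ then $H=\emptyset$. Otherwise choose $Q\subseteq H$ with $|Q|=\min\{|H|,t\}$. Together with the fresh vertices, $Q$ forms a set of at most $2t\le200m$ vertices that spans at least $80|Q|$ edges. Therefore $80|Q|\le7t/3$. This forces $Q=H$, and in all cases $|H|\le t/32$. In particular $|Z\cup T\cup H|\le200m$, so the update is well defined. The set $H$ only grows during the round, and taking closures does not increase $f$. Hence $f(Z)\le4|T\cup H|$ after the update, and \eqref{eq:f} gives
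\[|Z|\le8(3m+t/32)=24m+t/4 .\]
Maker has already colored $t/2$ vertices of $Z$. So $t/2\le24m+t/4$, which yields $t\le96m$ and $|Z|\le48m$, as claimed. At most two moves follow the last update, and $(i)$ is proved.

\medskip\noindent\textbf{Parents.}
Suppose that an update enlarges $Z$ to $Z'$. Call an edge inside $Z'$ \emph{new} if it has an end in $Z'\setminus Z$, and place three tokens on every new edge. We want to hand each token to an end of its edge in $Z'\setminus Z$, in such a way that no vertex receives more than four tokens. Take any set of new edges and let $D$ be the set of their ends in $Z'\setminus Z$. By \eqref{eq:closed} these edges carry at most $4|D|$ tokens. Thus Hall's theorem provides the desired assignment.

If $u$ receives all three tokens of an edge $uv$, we call $v$ the \emph{parent} of $u$. Otherwise both ends receive a token, and we call the edge \emph{shared}. A vertex receives tokens only in the update in which it enters $Z$. Consequently, after every update:
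\begin{itemize}
\item each vertex of $Z$ has at most one parent and lies in at most four shared edges, and these never change after it has entered $Z$;
\item each edge inside $Z$ is shared or joins a vertex to its parent;
\item each vertex outside $Z$ has at most one neighbor in $Z$, by \eqref{eq:closed} with $|D|=1$.
\end{itemize}

\medskip\noindent\textbf{Maker's move.}
After the update, let $u$ be the vertex that Breaker has just colored. If $u\in Z$ let $w$ be its parent, and if $u\notin Z$ let $w$ be its neighbor in $Z$. If this vertex does not exist or is already colored, or if this is the first move of the round, let $w$ be any uncolored target instead. Maker now \emph{visits} $w$. Whenever he visits a vertex, he acts as follows. If the vertex has been visited before in this round, or if it has no uncolored parent, he colors it and his move ends. Otherwise he goes on to visit its parent.

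This walk stays within the uncolored vertices of $Z$ and stops at the latest when it repeats a vertex. A vertex that is still uncolored has been visited at most once.

\medskip\noindent\textbf{Counting fresh neighbors.}
Fix a moment of the round and an uncolored vertex $v$. If $v\notin Z$, then $v$ was not in $H$ at the last update, so it has at most $159+2=161$ fresh neighbors. If $v\in Z$, then for the same reason it had at most $161$ fresh neighbors when it entered $Z$. Consider the neighbors of $v$ that have been colored since then. Set aside the parent of $v$, the at most four neighbors along shared edges, and the most recently colored vertex. Each remaining neighbor $u$ has caused a visit to $v$:
\begin{itemize}
\item If Breaker colored $u$, then after the next update $v$ was the parent of $u\in Z$, or the only neighbor in $Z$ of $u\notin Z$. So Maker's next walk started at $v$.
\item If Maker colored $u$, then $u\in Z$ had the uncolored parent $v$. So $u$ was colored on its second visit, and the first visit to $u$ was followed by a visit to $v$.
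\end{itemize}
Different vertices $u$ cause different visits, so there is at most one such $u$. Hence $v$ has at most $161+6+1\le200$ fresh neighbors, which proves $(ii)$.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

With high probability the conclusions of Lemmas~\ref{l:score}, \ref{l:cover} and~\ref{l:density} all hold. We show that in this case Maker wins with $k$ colors. If $m>1$, then $m\le2n/d^9$ and so $200m\le n/d^8$. By Lemma~\ref{l:density}$(i)$, the graph therefore satisfies the hypothesis of Lemma~\ref{l:round}.

We claim that at the start of each round every uncolored vertex has more than $200$ available colors. For the first round this holds since $k>200$. If it holds for rounds $1,\dots,r$, then Maker can play these rounds as in Lemma~\ref{l:round}. By Lemma~\ref{l:invariant}, every vertex that is uncolored after round $r$ has a score of at least $L^9/4$, and hence at least $L^9/4>200$ available colors. This proves the claim. So Maker does not lose in any round, and as every round colors at least one vertex, he wins the game.\qed

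\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

For $S\subseteq V$ let $\bN(S)$ be the set of vertices outside $S$ that have no neighbor in $S$. Put $\kappa:=5+15/\eta$ and
\[
\tau:=\left\lceil\frac{6\log L}{p}\right\rceil,\quad
\ell_2:=\left\lfloor\log_b\frac{d}{L^5}\right\rfloor,\quad
\ell_1:=\ell_2-2\tau,\quad
a:=\left\lceil\frac{24\kappa\log L}{p}\right\rceil,\quad
z:=\left\lceil\frac{L^3}{p}\right\rceil .
\]
By \eqref{eq:basic} we have $0<\ell_1<\ell_2\le L/p$, $a\le z$ and $\lambda(2\tau+1)\le15\eta^{-1}\log L$. Therefore
\begin{equation}\label{eq:ell}
b^{-\ell_2}\ge L^5/d\qquad\text{and}\qquad b^{-\ell_1}\le b^{2\tau+1}L^5/d\le L^\kappa/d .
\end{equation}
The number of sets with at most $L/p$ vertices is at most $(ed/L)^{L/p}\le e^{L^2/p}$. The following properties are modeled on those in Section~2 of \cite{bfs}.

\begin{lem}\label{l:breaker}
With high probability $G_{n,p}$ has the following properties.
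\begin{itemize}
\item[$(i)$] Every independent set has at most $3L/p$ vertices.
\item[$(ii)$] For every set $S$ of size $\ell_1$ there is a set $W(S)\subseteq\bN(S)$ with $|W(S)|\le L^3/p$ such that $\bN(S)\setminus W(S)$ contains no independent set of size $a$.
\item[$(iii)$] For every set $S$ of size $\ell_1$ and all disjoint $Y,Z\subseteq\bN(S)$ with $|Y|\ge a$ and $|Z|=z$, some vertex of $Z$ has at least $p|Y|/2$ neighbors in $Y$.
\item[$(iv)$] For every set $U$ of size $\lceil n/L\rceil$, every family of pairwise disjoint sets $S\subseteq V\setminus U$ with $|S|=\ell_2$ and $|U\cap\bN(S)|\le L^4/(2p)$ has fewer than $d/L^2$ members.
\end{itemize}
\end{lem}

\begin{proof}
For $t=\lceil3L/p\rceil$ the expected number of independent sets of size $t$ is at most $(\frac{en}{t}e^{-p(t-1)/2})^t\le2^{-t}$. This is $o(1)$ by \eqref{eq:basic}, which proves $(i)$.

For $(ii)$ and $(iii)$, fix $S$ and expose the edges that meet $S$. By \eqref{eq:ell} we have $\Ex[|\bN(S)|]\le L^\kappa/p$, so $|\bN(S)|\le6L^\kappa/p$ except with probability $e^{-L^3/p}$. Condition on such an outcome. The edges inside $\bN(S)$ are still unexposed, and for $t\ge a$ the number of $t$-subsets of $\bN(S)$ is at most $(6eL^\kappa/(pt))^t\le L^{\kappa t}$.

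Let $h:=\lceil L^3/(pa)\rceil$. The probability that $\bN(S)$ contains $h$ disjoint independent sets of size $a$ is at most
\[\big(L^\kappa e^{-p(a-1)/2}\big)^{ah}\le e^{-ah}\le e^{-L^3/p}.\]
If it does not, we take for $W(S)$ the union of a maximal family of disjoint independent $a$-sets in $\bN(S)$. This union has at most $(h-1)a\le L^3/p$ vertices.

The probability that $\bN(S)$ contains disjoint sets $Y,Z$ with $|Y|=a$, $|Z|=z$ and $e(Y,Z)\le paz/2$ is at most
\[L^{\kappa(a+z)}e^{-paz/8}\le L^{2\kappa z-3\kappa z}\le e^{-L^3/p}.\]
If there are no such sets, then averaging over $a$-subsets shows that $e(Y,Z)\ge p|Y|z/2$ also for $|Y|>a$, and $(iii)$ holds for $S$. Summing over $S$, we see that $(ii)$ or $(iii)$ fails with probability at most $3e^{L^2/p-L^3/p}=o(1)$.

For $(iv)$, fix $U$ and $g:=\lceil d/L^2\rceil$ disjoint $\ell_2$-sets $S\subseteq V\setminus U$. The $g$ variables $|U\cap\bN(S)|$ are independent and binomially distributed, with mean at least $L^4/p$ by \eqref{eq:ell}. So $(iv)$ fails with probability at most
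\[2^n\big(e^{L^2/p}\,e^{-L^4/(8p)}\big)^g\le2^ne^{-nL^2/16}=o(1).\qedhere\]
\end{proof}

Assume that the graph has these four properties, and consider the game with an arbitrary number $k'$ of colors. Breaker plays as follows.
\begin{itemize}
\item He selects the color that Maker has just used if it can still be legally played, and any legally playable color otherwise. Call the selected color $i$.
\item If $|C_i|<\ell_1$, he gives color $i$ to any legal vertex. Otherwise let $S_i$ consist of the first $\ell_1$ vertices that received color $i$, and let $Y_i:=W(S_i)\cap\bN(C_i)$. Among the uncolored vertices at which $i$ is available, he colors one with the most neighbors in $Y_i$.
\end{itemize}
List the vertices of a color class in the order in which they were colored. By the first rule, at least one of any two consecutive vertices in this list was colored by Breaker.

Suppose that Maker wins against this strategy. Stop the game when the set $U$ of uncolored vertices has size $\lceil n/L\rceil$, and let $C_1^*,\dots,C_{k'}^*$ be the color classes at this time. Call a color $i$ \emph{large} if $|C_i^*|\ge\ell_2+2a$, and in this case let $S_i'$ consist of the first $\ell_2$ vertices of color $i$. We claim that
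\begin{equation}\label{eq:largecolor}
|U\cap\bN(S_i')|\le\frac{L^4}{2p}\qquad\text{for every large color $i$.}
\end{equation}
If not, then $(U\cap\bN(S_i'))\setminus W(S_i)$ contains a set $Z$ of size $z$. While the class of color $i$ grows from $S_i$ to $S_i'$, all vertices of $Z$ are uncolored and have color $i$ available. Breaker colors at least $\tau$ of the $2\tau$ vertices in $S_i'\setminus S_i$. The set $Y_i$ never grows, and by Lemma~\ref{l:breaker}$(iii)$ each of these moves multiplies its size by at most $1-p/2$, as long as $|Y_i|\ge a$. Since
\[\frac{L^3}{p}\left(1-\frac p2\right)^{\tau}\le\frac1p<a,\]
we conclude that $|W(S_i)\cap\bN(S_i')|<a$. Now $C_i^*\setminus S_i'$ is an independent subset of $\bN(S_i')\subseteq\bN(S_i)$. It thus has fewer than $a$ vertices in $W(S_i)$, and by Lemma~\ref{l:breaker}$(ii)$ it has fewer than $a$ vertices outside $W(S_i)$. So $i$ is not large, and \eqref{eq:largecolor} is proved.

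By \eqref{eq:largecolor} and Lemma~\ref{l:breaker}$(iv)$ there are fewer than $d/L^2$ large colors, and by Lemma~\ref{l:breaker}$(i)$ each of them is used at most $3L/p$ times. Counting the colored vertices, we obtain
\[n-\left\lceil\frac nL\right\rceil\;\le\;k'(\ell_2+2a)+\frac{d}{L^2}\cdot\frac{3L}{p}\;=\;k'(\ell_2+2a)+\frac{3n}{L}.\]
Finally, \eqref{eq:basic} gives $\lambda(\ell_2+2a)\le L+50\kappa\eta^{-1}\log L$. With $c:=51\kappa/\eta$ it follows that
\[k'\;\ge\;\frac{(1-5/L)\,n}{\ell_2+2a}\;\ge\;\frac{\lambda n}{L+c\log L}\;=\;\frac{n}{\log_bd+c\log_b\log d}.\]
With any smaller number of colors Breaker wins, which proves Theorem~\ref{thm:lower}.\qed

\section{Open Questions}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that $n/\chi_g(G_{n,p})=\log_bd+O(\log_b\log d)$ with high probability. We have not tried to optimize the constants $12$ and $c$, and our arguments determine neither the true order nor the sign of the second term. Is $\chi_g(G_{n,p})$ typically larger or smaller than $n/\log_bd$? Bohman, Frieze and Sudakov \cite{bfs} also conjectured that the game chromatic number of the random bipartite graph has order $n/\log_bd$. Our lower bound relies on the scarcity of large independent sets and so does not apply there.

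\end{document}
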